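\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rek}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Correlation and decorrelation in arbitrary level]{Correlation and decorrelation for holomorphic newforms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the integral of a level one test function against $y^kf\overline{g}$, where $f$ and $g$ are $L^2$-normalized holomorphic newforms of weight $k$ and level $q$. We save a factor $(\log kq)^{1/16-\eps}$ for all $k$, $q$, $f$ and $g$. The previous uniform bound, due to Wattanawanichkul, had exponent $0.0358\ldots$ and required $q$ to be squarefree when $f\neq g$. We also improve the dependence on the test function, and for $f=g$ we multiply the exponent of the saving in the powerful part of $q$ by more than six.
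\end{abstract}

\maketitle

\section{Introduction}

For $q\geq 1$, write $Y_0(q)=\Gamma_0(q)\backslash\mathbb{H}$ and
\[
\langle H_1,H_2\rangle_q=\int_{Y_0(q)}H_1\overline{H_2}\,d\mu,\qquad d\mu=\frac{dx\,dy}{y^2}.
\]
Let $f$ and $g$ be holomorphic newforms of even weight $k\geq 2$, level $q$ and trivial nebentypus, with Hecke eigenvalues normalized so that $|\lambda_f(p)|,|\lambda_g(p)|\leq 2$. Let $F_k$ and $G_k$ be the positive multiples of $y^{k/2}f$ and $y^{k/2}g$ of norm one. For a function $\psi$ on $Y_0(1)$, set
\[
\mathcal{D}_{f,g}(\psi)=\langle\psi,\overline{F_k}G_k\rangle_q-\mathbf{1}_{f=g}\frac{3}{\pi}\langle\psi,1\rangle_1 .
\]
The decay of $\mathcal{D}_{f,g}(\psi)$ as $kq\to\infty$ is called holomorphic quantum unique ergodicity when $f=g$, and decorrelation when $f\neq g$.

For $q=1$ and $f=g$, Holowinsky and Soundararajan \cite{Hol,HS,S} proved this decay with the rate $(\log k)^{-1/30+\eps}$. Nelson \cite{N1} and Nelson, Pitale and Saha \cite{NPS} allowed the level to vary. The latter work also saves a power of $q/q_0$, where $q_0$ is the largest squarefree divisor of $q$. Lester, Matom\"aki and Radziwi{\l\l} \cite{LMR} studied the dependence on $\psi$, and Huang \cite{Hu1} treated $f\neq g$ in level one.

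The strongest bound uniform in all parameters is that of Wattanawanichkul \cite[Theorem 1.1]{W}. Let $\theta\in[0,7/64]$ be an admissible exponent towards the Ramanujan conjecture for $\GL_2$ over $\Q$ (see \cite{KS}). Suppose that $\psi$ lies in the class $C_c^\infty(Y_0(1),M)$ of \cite{W}, whose members have hyperbolic derivatives of order $j$ of size $O_j(M^j)$. If $f=g$, or if $q$ is squarefree, then
\begin{equation}\label{eq:old}
\mathcal{D}_{f,g}(\psi)\ll_\eps M^4\Big(\frac{q}{q_0}\Big)^{-\frac{2\sqrt3-3}{12}(1-2\theta)+\eps}(\log kq)^{-(\frac72-2\sqrt3)+\eps}.
\end{equation}
Here $\frac{2\sqrt3-3}{12}=0.0386\ldots$ and $\frac72-2\sqrt3=0.0358\ldots$. For $q=1$ and $f=g$, the exponent of $M$ is lowered in \cite{W} to $1.627\ldots$. For Hecke--Maa{\ss} forms, logarithmic rates were recently found by Huang, Thorner and Zenz \cite{Hu2,Th,Ze}; the exponent in \cite{Hu2} is $1/50$.

We improve the three exponents in \eqref{eq:old} and remove the hypothesis on $q$. For $M\geq1$, let $\mathrm{Lip}(M)$ be the set of functions on $Y_0(1)$ that are bounded by $1$ and are $M$-Lipschitz for the hyperbolic metric. Up to a constant factor, this class contains $C_c^\infty(Y_0(1),M)$.

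\begin{thm}\label{thm:main}
Let $k\geq2$ be even and let $q\geq1$ be any integer. Let $f$ and $g$ be holomorphic newforms of weight $k$, level $q$ and trivial nebentypus. Let $0<\eps<1$, $M\geq 1$ and $\psi\in\mathrm{Lip}(M)$.
\begin{enumerate}
\item If $f=g$, then
\[
\mathcal{D}_{f,g}(\psi)\ll_\eps M^{\frac34+\eps}\Big(\frac{q}{q_0}\Big)^{-\frac14(1-2\theta)+\eps}(\log kq)^{-\frac1{16}+\eps}.
\]
\item If $f\neq g$, then
\[
\mathcal{D}_{f,g}(\psi)\ll_\eps M^{\frac34+\eps}\Big(\frac{q}{q_0}\Big)^{-\frac{\eps}{300}}(\log kq)^{-\frac1{16}+\eps},
\]
and also
\begin{equation}\label{eq:power}
\mathcal{D}_{f,g}(\psi)\ll M^{\frac12}\Big(\frac{q}{q_0}\Big)^{-\frac1{40}}(\log kq)^3.
\end{equation}
\end{enumerate}
\end{thm}

If $f$ or $g$ has complex multiplication, we use Siegel's theorem. In all other cases, and in particular for squarefree $q$, the implied constants are effective.

The passage from mass to zeros in \cite{LMR}, in the form recorded in \cite[(1.4)--(1.5)]{W}, turns Theorem \ref{thm:main} into the following statement. It is nontrivial for radii down to $(\log k)^{-1/89}$, compared with $(\log k)^{-1/203}$ in \cite{W}.

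\begin{cor}
Let $q=1$, let $\mathcal{F}$ be the standard fundamental domain, and fix $B>0$. If $\mathcal{B}\subseteq\{z\in\mathcal{F}:\mathrm{Im}(z)\leq B\}$ is a hyperbolic ball of radius $\rho$, then the proportion of the zeros of $f$ in $\mathcal{F}$ that lie in $\mathcal{B}$ is
$\frac3\pi\mu(\mathcal{B})+O_{B,\eps}(\rho(\log k)^{-1/88+\eps})$.
\end{cor}

We work within the Holowinsky--Soundararajan framework and use the weak subconvexity bound of \cite{W}. The improvements have three sources.

First, Holowinsky's sieve bound enters \cite{HS,W} only through its square root. This loss is caused by the constant Fourier coefficient alone. That coefficient sees only the Eisenstein spectrum, where weak subconvexity saves a full logarithm, as was already observed in \cite{HS}. We exploit this to keep the whole of the sieve bound in the critical range.

Second, in \cite{NPS,W} the saving in $q/q_0$ comes from the $L$-function side only, so most of it is lost when the two sides are combined. We show that the mass of $f$ is the image, under a Hecke operator of small norm, of the mass of another vector in the same representation. Applying both methods to that vector makes the two savings multiply. This rests on the local functional equation and the local Lindel\"of bound of \cite{NPS}. Vectors other than the newvector were used in this subject by Nelson \cite{N2}.

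Third, for $f\neq g$ we need only a local convexity bound, valid for arbitrary vectors. The power saving \eqref{eq:power} then comes from the amplification argument of Michel and Venkatesh \cite{MV}. See \cite{HMN} for related subconvex bounds for triple products.

\begin{rek}
The generalized Lindel\"of hypothesis predicts a saving of a power of $kq$, and we do not prove this. (For $f=g$ of fixed weight and prime level, see Nelson's reduction \cite{N3} and Munshi's preprint \cite{Mu}.) Our two main estimates both give the exponent $1/16$ when $|\lambda_f(p)|=|\lambda_g(p)|=3/4$ for most $p\leq kq$, so a larger exponent requires a further input.
\end{rek}

\section{Outline of the paper}

Section \ref{sec:L} contains the facts that we need about local Rankin--Selberg integrals, global $L$-functions and sums of multiplicative functions.

Section \ref{sec:GL2} attaches a density on $Y_0(1)$ to a pair of automorphic forms, and describes its Fourier and spectral expansions.

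Section \ref{sec:outline} states three key propositions and deduces Theorem \ref{thm:main} from them. They are proved in Section \ref{sec:proofs}.

\section{Properties of \texorpdfstring{$L$}{L}-functions}\label{sec:L}

Implied constants depend at most on $\eps>0$, whose value may change from line to line. Write $q=q_1q_2$, where $q_1$ is the product of the primes that divide $q$ exactly once. Put
\[
r=q/q_0,\qquad \ell=\log kq,\qquad \Lambda=r\ell .
\]
Then $r\leq q_2\leq r^2$. We often use that $\prod_{p\mid q}(1+O(1/p))$ and $\prod_{p\mid q_2}O(\ord_p q)$ are $O(\Lambda^\eps)$. A superscript $(q)$ removes the Euler factors at the primes dividing $q$. Define $\alpha\in[0,2]$ and $\cH\in[\ell^{-1},1]$ by
\begin{equation}\label{eq:alpha}
\sum_{p\leq kq}\frac{\lambda_f(p)^2+\lambda_g(p)^2}{2p}=\alpha^2\sum_{p\leq kq}\frac1p,\qquad \cH=\ell^{-(1-\alpha)^2}.
\end{equation}

Let $G=\PGL_2$, $K_p=G(\Z_p)$, $a(y)=\left(\begin{smallmatrix}y&\\&1\end{smallmatrix}\right)$ and $n(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$. The groups $K_p$ and $\Z_p^\times$ have volume one, and $\zeta_p(s)=(1-p^{-s})^{-1}$. Let $\pi_f$ and $\pi_g$ be the representations of $G(\mathbb{A})$ generated by $f$ and $g$. They are tempered at every place.

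\subsection{Local Rankin--Selberg integrals}

Let $\pi_1,\pi_2$ be irreducible tempered representations of $G(\Q_p)$. Write $L_p(s)$ and $p^N$ for the $L$-factor and the conductor of $\pi_1\times\pi_2$. Let $v_i\in\pi_i$ be smooth unit vectors. Let $W_i$ be their Whittaker functions for an unramified additive character, normalized by $\int|W_i(a(y))|^2d^\times y=1$. Set
\[
c(j)=\int_{K_p}W_1\overline{W_2}(a(p^j)\kappa)\,d\kappa,\qquad
J(s)=\sum_{j\in\Z}c(j)p^{j(1-s)},\qquad J^*(s)=\frac{\zeta_p(2s)J(s)}{L_p(s)}.
\]
If $\pi_1=\pi_2$ and $v_1=v_2$, then $c(j)\geq0$ and $J(1)=\sum_jc(j)=1$. In general, $\sum_j|c(j)|\leq1$ by the Cauchy--Schwarz inequality.

The function $\zeta_p(2s)J(s)$ is the Rankin--Selberg integral attached to the indicator function of $\Z_p^2$. It converges for $\Real(s)>0$. By \cite[\S14]{J}, $J^*(s)=\sum_jb_jp^{-js}$ is a finite sum, and
\begin{equation}\label{eq:FE}
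J^*(1-s)=\omega p^{N(\frac12-s)}J^*(s),\qquad\text{whence}\qquad |b_j|=p^{j+N/2}|b_{-j-N}|.
\end{equation}
Here $|\omega|=1$, and $\omega$ does not depend on the vectors. The factor $L_p(s)^{-1}$ is a polynomial in $p^{-s}$ of degree at most $4$ whose inverse roots lie in the closed unit disc. Therefore
\begin{equation}\label{eq:bj}
|b_j|\leq16\sum_{i\leq j}|c(i)|p^i .
\end{equation}

We say that a vector \emph{has width $p^i$} if it is fixed by every $K_p$-conjugate of $n(p^i\Z_p)$. This holds if it is fixed by the principal congruence subgroup $K(p^i)$. If $v_1$ has width $p^i$, then $c(j)=0$ for $j<-i$, and so
\begin{equation}\label{eq:supp}
b_j=0\quad\text{unless}\quad -i\leq j\leq i-N.
\end{equation}

The first lemma extends the local convexity bound of \cite{NPS} to arbitrary vectors.

\begin{lem}\label{lem:convex}
Let $\sigma=\Real(s)\in[\frac14,\frac34]$.
\begin{enumerate}
\item We have $J^*(s)\ll p^{-N(1-\sigma)/2}$, and $p^jc(j)\ll(j+1)^4$ for $j\geq0$.
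\item Suppose that $\pi_1,\pi_2$ have conductor $p$ and that $v_1,v_2$ are newvectors. Then $N=2$, $|J^*(s)|\leq p^{-(1-\sigma)}$, and $p^j|c(j)|\leq1/p$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:bj} we have $b_j\ll p^j$, and then \eqref{eq:FE} gives $b_j\ll\min(p^j,p^{-N/2})$. Summing over $j$ bounds $J^*(s)$. The coefficient of $p^{-is}$ in $L_p(s)/\zeta_p(2s)$ is $O((i+1)^3)$, and this gives the bound for $p^jc(j)$.

In (2), both representations are unramified twists of the Steinberg representation, so $N=2$. By \eqref{eq:supp}, $J^*(s)=c(-1)p^{s-1}$. For the last claim, the Cauchy--Schwarz inequality lets us assume that $\pi_1=\pi_2$ and $v_1=v_2$. Then $L_p(s)=\zeta_p(s)\zeta_p(s+1)$ and $J(1)=1$, so
\[
J(s)=(1-p^{-1})\,p^{s-1}\frac{1+p^{-s}}{1-p^{-s-1}}.
\]
Each coefficient of this series in $p^{-s}$ is at most $1/p$.
\end{proof}

Let $I(s)$ be the unramified principal series containing the vector $e_s(n(x)a(y)\kappa)=|y|^s$. The normalized Hecke operator $T_p$ acts on $e_s$ by $\lambda(s)=p^{s-1/2}+p^{1/2-s}$.

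\begin{lem}\label{lem:descent}
Let $\pi$ be irreducible and tempered, of conductor $p^n$ with $n\geq2$, and let $v$ be a unit newvector. There exist a unit vector $v'\in\pi$ of width $p^n$ and a polynomial $P$ with the following property. If $|\Real(s)-\frac12|\leq\theta$ and $\mathcal{L}$ is an invariant linear form on $\pi\otimes\overline{\pi}\otimes I(s)$, then
\[
\mathcal{L}(v\otimes\overline{v}\otimes e_s)=P(\lambda(s))\,\mathcal{L}(v'\otimes\overline{v'}\otimes e_s),\qquad P(\lambda(s))\ll n\,p^{-(n-1)(1-2\theta)/4}.
\]
\end{lem}

\begin{proof}
Take $\pi_1=\pi_2=\pi$. A diagonal translate of $v$ is fixed by $K(p^{\lceil n/2\rceil})$. For this translate $J^*(1)\neq0$, so \eqref{eq:supp} gives $N\leq n+1$.

We next show that $N$ is even and that $\pi$ contains a unit vector $v'$ of width $p^{N/2}$. Twisting by a character changes neither $N$ nor the action of unipotent elements. We may therefore pass to a twist $\pi_0$, a representation of $\GL_2(\Q_p)$, of least conductor $p^{n_0}$. If $\pi$ is a principal series, we may take $\pi_0=\chi\boxplus1$. If $\pi$ is special, we may take $\pi_0$ to be the Steinberg representation. In both cases $N=2n_0$, and the newvector of $\pi_0$ is fixed by $K(p^{n_0})$. If $\pi$ is supercuspidal, then $N=2\lceil n_0/2\rceil$ by the conductor formula \cite[Theorem 6.5]{BHK} (compare \cite[\S2]{NPS}). The central character of $\pi_0$ then has conductor exponent at most $n_0/2$, so a diagonal translate of its newvector is fixed by $K(p^{\lceil n_0/2\rceil})$. This produces $v'$. Since $N/2\leq n$, it has width $p^n$.

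Write $J^*_v$ and $J^*_{v'}$ for the functions attached to $(v,v)$ and $(v',v')$. By \eqref{eq:supp},
\[
J^*_{v'}(s)=J^*_{v'}(1)\,p^{-N(1-s)/2},\qquad J^*_{v'}(1)=\zeta_p(2)/L_p(1)\gg1 .
\]
By \eqref{eq:FE}, the Laurent polynomial $J_v^*/J^*_{v'}$ is invariant under $s\mapsto1-s$. It therefore equals $P(\lambda(s))$ for a polynomial $P$.

For $0<\Real(s)<1$, the representation $I(s)$ is irreducible. The Rankin--Selberg integral is an invariant linear form on $\pi\otimes\overline{\pi}\otimes I(s)$, and it does not vanish at $v'\otimes\overline{v'}\otimes e_s$. The space of invariant forms has dimension at most one by Prasad's theorem \cite{P}. This proves the identity for $\mathcal{L}$.

It remains to bound $P$. This amounts to the local Lindel\"of bound of \cite{NPS}, for which we give a short proof. Let $c(j)$ and $b_j$ refer to $(v,v)$. The group $K_0(p^n)$ has $n+1$ orbits on $\mathbb{P}^1(\Z/p^n)$. Hence the $n+1$ successive quotients of the $K_p$-modules $\mathbb{C}[\mathbb{P}^1(\Z/p^i)]$, $0\leq i\leq n$, are irreducible. The $K_p$-module $\tau$ generated by $v$ is a quotient of $\mathbb{C}[\mathbb{P}^1(\Z/p^n)]$ with no vector fixed by $K_0(p^{n-1})$. It is thus the last of these quotients, and $\dim\tau=p^n-p^{n-2}$.

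In the Kirillov model, projection onto the $n(p^i\Z_p)$-fixed vectors is restriction to $\ord_p(y)\geq-i$. For $0\leq i\leq n$, Schur orthogonality gives
\[
\sum_{j\geq-i}c(j)=\frac{\dim\tau^{n(p^i\Z_p)}}{\dim\tau}.
\]
The numerator is at most the number of orbits of $n(p^i\Z_p)$ on $\mathbb{P}^1(\Z/p^n)$. There are $p^i$ orbits on the affine line. The other points are $1/t$ with $p\mid t$. If $\ord_p(t)=l$, then the orbit of $t$ is its residue class modulo $p^{\min(n,i+2l)}$. The number of orbits is therefore at most $\sum_{l\geq0}p^{\min(n-l,i+l)}\ll p^{(n+i)/2}$.

It follows that $c(j)\ll p^{-(n+j)/2}$ for $-n\leq j\leq0$. By \eqref{eq:bj}, $b_j\ll p^{(j-n)/2}$ in the same range. Put $n'=n-N/2\geq(n-1)/2$. Then
\[
J^*_{v'}(1)P(\lambda(s))=\sum_{|l|\leq n'}d_l\,p^{-l(s-\frac12)},\qquad d_{j+N/2}=b_j\,p^{N/4-j/2}.
\]
We have shown that $d_l\ll p^{-n'/2}$ for $l\leq0$, and $d_{-l}=d_l$ by symmetry. Thus $P(\lambda(s))\ll n\,p^{-n'(1/2-\theta)}$, which suffices.
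\end{proof}

\subsection{Bounds for global \texorpdfstring{$L$}{L}-functions}

Let $R_f$ be the residue of $\zeta^{(q)}(s)L^{(q)}(s,\ad f)$ at $s=1$. Note that $R_f\leq L^{(q)}(1,\ad f)$. The next lemma is a version of \cite[Lemma 2]{HS} that includes forms with complex multiplication. We use the positivity argument of Hoffstein and Lockhart \cite{HL}, as arranged in \cite[Lemma 2.1]{Zh}.

\begin{lem}\label{lem:adjoint}
We have $R_f\gg\Lambda^{-\eps}\ell^{-1}\prod_{p\leq kq}(1+\lambda_f(p)^2/p)$. In particular,
\[
(R_fR_g)^{-1/2}\ll\Lambda^\eps\ell^{1-\alpha^2}.
\]
\end{lem}

\begin{proof}
We claim that $L(s,\ad f)$ has no zero in $[\beta,1]$, where $\beta=1-c\,r^{-\eps}\ell^{-1}$ and $c=c(\eps)>0$ is small. If $f$ does not have complex multiplication, this is the theorem of Goldfeld, Hoffstein and Lieman \cite[Appendix]{HL}. Otherwise $L(s,\ad f)$ is the product of a quadratic Dirichlet $L$-function $L(s,\chi)$ and the $L$-function of a cusp form of weight $2k-1$. The second factor has no exceptional zero \cite{HR}. Since $\pi_f\otimes\chi\cong\pi_f$, the character $\chi$ ramifies only at primes dividing $q_2$. Its conductor is thus $O(r)$, and Siegel's theorem proves the claim.

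Write $\Phi(s)=\zeta^{(q)}(s)L^{(q)}(s,\ad f)=\sum b(n)n^{-s}$. The function $b$ is multiplicative and nonnegative, with $b(p)=\lambda_f(p)^2$ for $p\nmid q$. Also $\Phi(\beta)\leq0$. Let $X=(kq)^B$ with $B$ a large absolute constant. Moving a contour to the critical line and using the convexity bound, we find
\[
\sum_{n}\frac{b(n)}{n^\beta}e^{-n/X}=R_f\Gamma(1-\beta)X^{1-\beta}+\Phi(\beta)+O(X^{-1/4}).
\]
Since $X^{1-\beta}\ll1$, this gives $R_f\gg(1-\beta)\sum_{n\leq X}b(n)/n$.

Give each squarefree $kq$-smooth integer $n$ the weight $b(n)/n$. The weighted mean of $\log n$ is $O(\ell)$, so at least half of the weight lies on $n\leq X$. Hence $\sum_{n\leq X}b(n)/n\geq\frac12\prod_{p\leq kq}(1+b(p)/p)$, and the first bound follows. The second follows from \eqref{eq:alpha} and Mertens' theorem.
\end{proof}

We use two forms of weak subconvexity. Let $\Pi$ be a unitary cuspidal representation of $\GL_m(\mathbb{A})$, $m\leq4$, that is tempered and has central character trivial on $\R_{>0}$. Let $\mathfrak{C}$ denote the analytic conductor. Soundararajan \cite[Theorem 1]{S} proved that
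\[
L(\tfrac12+it,\Pi)\ll\mathfrak{C}(\Pi,t)^{1/4}(\log\mathfrak{C}(\Pi,t))^{-1+\eps};
\]
for the Riemann zeta function this is classical. If $\phi$ is a Hecke--Maa{\ss} cusp form and $L(s,\Pi\times\phi)$ is entire, then by \cite[Theorem 1.3]{W},
\[
L(\tfrac12,\Pi\times\phi)\ll\mathfrak{C}(\phi)^\eps\,\mathfrak{C}(\Pi\times\phi)^{1/4}(\log\mathfrak{C}(\Pi\times\phi))^{-1+\eps}.
\]

\begin{lem}\label{lem:weak}
Let $Q$ be the conductor of $\pi_f\times\pi_g$. Let $t\in\R$, and let $\phi$ be a Hecke--Maa{\ss} cusp form of level one with spectral parameter $t_\phi>0$. Then
\begin{align*}
|L(\tfrac12+it,f\times g)|^2&\ll\Lambda^\eps\ell^{-2}\sqrt{Q}\,(1+|t|)(k+|t|),\\
|L(\tfrac12,f\times g\times\phi)|&\ll\Lambda^\eps\ell^{-1}\sqrt{Q}\,t_\phi^{1+\eps}(k+t_\phi).
\end{align*}
\end{lem}

\begin{proof}
By \cite[Theorem M]{R}, $\pi_f\boxtimes\pi_g$ is an isobaric sum of at most four representations $\Pi_j$ of the above kind. A constituent of degree two occurs only when $f$ and $g$ are both dihedral, and it is then dihedral itself. So each $L(s,\Pi_j\times\phi)$ is entire.

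The product of the $\mathfrak{C}(\Pi_j,t)$ is $\asymp Q(1+|t|)^2(k+|t|)^2$. The product of the $\mathfrak{C}(\Pi_j\times\phi)$ is comparable to the square of this expression at $t=t_\phi$. Since $q_1^2\mid Q$, in each product some factor has logarithm $\gg\log(kq_1)\gg r^{-\eps}\ell$. Apply the two quoted bounds to every constituent.
\end{proof}

\subsection{Sums of multiplicative functions}

\begin{lem}\label{lem:sieve}
Let $\beta_1,\beta_2$ be multiplicative, with $0\leq\beta_i(p^j)\leq(j+1)^2$. Let $H\geq3$, let $I\subseteq[1,H^{20}]$ be an interval of length $H$, and let $1\leq h\leq H^{20}$. Then
\begin{align*}
\sum_{n\in I}\beta_1(n+h)\beta_2(n)&\ll\frac{H}{(\log H)^{2-\eps}}\prod_{p\leq H}\Big(1+\frac{\beta_1(p)+\beta_2(p)}{p}\Big),\\
\sum_{n\in I}\beta_1(n)^2&\ll\frac{H}{\log H}\prod_{p\leq H}\Big(1+\frac{\beta_1(p)^2}{p}\Big).
\end{align*}
\end{lem}

\begin{proof}
Translate the variable so that it runs over an interval of length $H$ starting near $H$. The arguments of the $\beta_i$ become monic linear polynomials of height $H^{O(1)}$. Now apply Henriot's uniform Nair--Tenenbaum bound \cite[Theorem 5 and its corollaries]{He}. The discriminant factor in the first sum is at most $\prod_{p\mid h}(1+1/p)^{O(1)}\ll(\log H)^\eps$.
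\end{proof}

\section{Background on \texorpdfstring{$\GL(2)$}{GL(2)} automorphic forms}\label{sec:GL2}

\subsection{Densities}

Give $[G]=G(\Q)\backslash G(\mathbb{A})$ its invariant probability measure, and put $K=\prod_pK_p$. Call $\varphi\in\pi_f$ \emph{admissible} if it is a pure tensor of norm one whose local components are as follows:
\begin{itemize}
\item at $\infty$, the vector of weight $k$;
\item at $p\nmid q_2$, a newvector;
\item at $p\mid q_2$, any vector of width $p^{\ord_p q}$.
\end{itemize}
The adelic lift $\varphi_f$ of $F_k$, scaled to have norm one, is admissible. For admissible $\varphi_1\in\pi_f$ and $\varphi_2\in\pi_g$, define
\[
D(x+iy)=\int_K\varphi_1\overline{\varphi_2}(n(x)a(y)\kappa)\,d\kappa,\qquad \nu=D-\langle\varphi_1,\varphi_2\rangle,
\]
with $n(x)a(y)$ at the real place. Then $D$ is a smooth, rapidly decaying function on $Y_0(1)$, and $\nu$ has mean zero. When $(\varphi_1,\varphi_2)=(\varphi_f,\varphi_g)$, we have
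\begin{equation}\label{eq:dictionary}
\mathcal{D}_{f,g}(\psi)=\frac3\pi\int_{Y_0(1)}\psi\nu\,d\mu .
\end{equation}

\subsection{Fourier expansions}

Write $e(x)=e^{2\pi ix}$ and $D(z)=\sum_mD_m(y)e(mx)$. Define $V\geq0$ by
\[
V(u)^2=\frac{(4\pi)^ku^{k-1}e^{-4\pi u}}{\Gamma(k)}.
\]
This is a probability density on $(0,\infty)$, and Stirling's formula gives
\begin{equation}\label{eq:V}
V(u)^2\ll k^{-1/2}\big(1+|4\pi u-k|/\sqrt{k}\big)^{-3}.
\end{equation}
The Whittaker expansion of $\varphi_1$ is
\[
\varphi_1(n(x)a(y)\kappa)=\rho_1\sum_{\xi\in\Q_{>0}}\sqrt{\xi y}\,V(\xi y)e(\xi x)\prod_pW_{1,p}(a(\xi)\kappa_p).
\]
Here $W_{1,p}(1)=1$ for $p\nmid q$, and $W_{1,p}$ is normalized as in Section \ref{sec:L} for $p\mid q$. The same holds for $\varphi_2$. Let $E(z,s)$ be the Eisenstein series of level one. Unfolding gives
\begin{equation}\label{eq:RS}
Z(s):=\int_{Y_0(1)}D(z)E(z,s)\,d\mu=\rho_1\overline{\rho_2}\,\frac{\Gamma(k+s-1)}{(4\pi)^{s-1}\Gamma(k)}\,\frac{L(s,f\times g)}{\zeta(2s)}\prod_{p\mid q}J_p^*(s).
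\end{equation}
Taking the residue at $s=1$ in the case $\varphi_2=\varphi_1$ shows that $|\rho_1|^2=\zeta^{(q)}(2)/R_f$. Likewise $|\rho_2|^2=\zeta^{(q)}(2)/R_g$.

Let $\beta_f$ be the multiplicative function with $\beta_f(p^j)=|\lambda_f(p^j)|$ for $p\nmid q$ and $\beta_f(p^j)=(j+1)^2$ for $p\mid q$. Every $\xi$ that contributes above has the form $n/w$, where $w=q_1w_2$, $w_2\mid q_2$ and $(n,w_2)=1$. Use $c(j)\leq1$ at the primes dividing $w_2$, and Lemma \ref{lem:convex} at the other primes dividing $q$. This gives
\[
\xi\prod_p\int_{K_p}|W_{1,p}(a(\xi)\kappa)|^2\,d\kappa\ll\frac{r^\eps\beta_f(n)^2}{w}.
\]
For $m\geq0$, the Cauchy--Schwarz inequality on $K$ now yields
\begin{equation}\label{eq:Dm}
|D_m(y)|\ll\frac{r^\eps}{\sqrt{R_fR_g}}\max_{q_1\mid w\mid q}\frac{y}{w}\sum_{n\geq1}\beta_f(n+mw)\beta_g(n)V\Big(\frac{(n+mw)y}{w}\Big)V\Big(\frac{ny}{w}\Big).
\end{equation}

\subsection{Spectral decomposition and smoothing}

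Fix a smooth function $\eta\geq0$ on $[0,\infty)$ with integral $1/4\pi$, supported in a sufficiently short interval $[0,c]$. For $T\geq1$, put
\[
\nu_T(z)=\int_{\mathbb{H}}T^2\eta\Big(\frac{T^2|z-z'|^2}{4yy'}\Big)\nu(z')\,d\mu(z').
\]
The kernel has integral one. For real $t$, its Selberg transform satisfies $|h_T(t)|\geq\frac12$ when $|t|\leq T$, and $h_T(t)\ll(1+|t|/T)^{-10}$ always. Let $\nu_{T,m}(y)$ and $\nu_m(y)$ be the Fourier coefficients of $\nu_T$ and $\nu$. Integrating by parts twice in $x'$ gives
\begin{equation}\label{eq:smooth}
|\nu_{T,m}(y)|\ll\Big(1+\frac{|m|y}{T}\Big)^{-2}\,T\int_{|y'/y-1|\leq\frac1{2T}}|\nu_m(y')|\frac{dy'}{y'}.
\end{equation}

Let $\phi$ run over a real orthonormal basis of Hecke--Maa{\ss} cusp forms in $L^2(Y_0(1),d\mu)$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\|\nu_T\|_2^2=\sum_\phi|h_T(t_\phi)\langle D,\phi\rangle_1|^2+\mathcal{E}_T,\qquad \mathcal{E}_T=\frac1{4\pi}\int_\R|h_T(t)Z(\tfrac12+it)|^2dt.
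\end{equation}
Now pair $\nu_T$ with an arbitrary incomplete Eisenstein series and move the contour to $\Real(s)=\frac12$. The pole at $s=1$ contributes nothing, because $\nu_T$ has mean zero. Plancherel's theorem for the Mellin transform then gives
\begin{equation}\label{eq:constant}
\int_0^\infty|\nu_{T,0}(y)|^2\frac{dy}{y^2}=2\mathcal{E}_T\leq2\|\nu_T\|_2^2 .
\end{equation}

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

\subsection{Key propositions}

The first two propositions hold for all admissible $\varphi_1\in\pi_f$ and $\varphi_2\in\pi_g$, and all $T\geq1$. Recall $\alpha$ and $\cH$ from \eqref{eq:alpha}.

\begin{prop}\label{prop:S}
We have
\[
\|\nu_T\|_2\ll(T\Lambda)^\eps T^{3/2}\ell^{1/2-\alpha^2}\qquad\text{and}\qquad \mathcal{E}_T^{1/2}\ll(T\Lambda)^\eps T\ell^{-\alpha^2}.
\]
\end{prop}

\begin{prop}\label{prop:H}
We have
\[
\|\nu_T\|_2\ll(T\Lambda)^\eps T^{1/2}\cH+\mathcal{E}_T^{1/2}\qquad\text{and}\qquad\|\nu_T\|_2\ll(T\Lambda)^\eps T^{1/2}\cH^{2/5}.
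\]
\end{prop}

For $(n,q)=1$, let $\gamma_n\in G(\mathbb{A})$ equal $a(1/n)$ at the primes dividing $n$, and $1$ elsewhere. For admissible $\varphi\in\pi_f$, put
\[
B_n^\varphi(h)=\int_{\prod_{p\mid q}K_p}\varphi(h\kappa\gamma_n)\overline{\varphi(h\kappa)}\,d\kappa\qquad(h\in[G]).
\]
This descends to a function on $Y_0(n)$, and $B_1^\varphi$ is the density $D$ of the pair $(\varphi,\varphi)$. We write $B^\circ$ for a function $B$ minus its mean.

\begin{prop}\label{prop:hecke}
There exist an admissible $\varphi'\in\pi_f$ and a polynomial $\cP$ in the Hecke operators $T_p$, $p\mid q_2$, such that
\[
(B_n^{\varphi_f})^\circ=\cP\,(B_n^{\varphi'})^\circ\qquad\text{whenever }(n,q)=1.
\]
On the functions of mean zero in $L^2(Y_0(n))$, the operator $\cP$ has norm $O(r^{-(1-2\theta)/4+\eps})$, uniformly in $n$.
\end{prop}

\subsection{Combining the two approaches}

\begin{lem}\label{lem:combine}
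Let $\varphi_1,\varphi_2$ be admissible. If $M\geq1$, $\|\psi\|_2\leq1$ and $\|\nabla\psi\|_2\leq M$, then
\[
\int_{Y_0(1)}\psi\nu\,d\mu\ll M^{3/4+\eps}\Lambda^\eps\ell^{-1/16}.
\]
\end{lem}

\begin{proof}
We first prove that
\begin{equation}\label{eq:goal}
\|\nu_T\|_2\ll(T\Lambda)^\eps T^{3/4}\ell^{-1/16}.
\end{equation}
The second bound in Proposition \ref{prop:H} gives this when $T\geq\ell^{1/4}$, since $\cH\leq1$. It also gives this when $\alpha\leq\frac12$, since then $\cH^{2/5}\leq\ell^{-1/10}$.

Suppose that $T<\ell^{1/4}$ and $\alpha>\frac12$. Then $T\ell^{-\alpha^2}\leq T^{3/4}\ell^{-3/16}$, so the term $\mathcal{E}_T^{1/2}$ is acceptable. For the remaining terms we take a weighted geometric mean, as in \cite{Iw,W}:
\[
\min\big(T^{1/2}\cH,\;T^{3/2}\ell^{1/2-\alpha^2}\big)\leq(T^{1/2}\cH)^{3/4}(T^{3/2}\ell^{1/2-\alpha^2})^{1/4}=T^{3/4}\ell^{-\frac1{16}-(\alpha-\frac34)^2}.
\]
This proves \eqref{eq:goal}.

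Split $\psi^\circ$ into spectral pieces $\psi_T$, for $T=1,2,4,\ldots$. Here $\psi_1$ is supported on $|t|\leq1$, and each later piece on $T/2<|t|\leq T$. Then $\|\psi_T\|_2\ll\min(1,M/T)$ and $|\int\psi_T\nu\,d\mu|\leq2\|\psi_T\|_2\|\nu_T\|_2$. Summing over $T$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for \texorpdfstring{$f=g$}{f=g}}

Let $D'=B_1^{\varphi'}$, which has mean one. Hecke operators are symmetric, so \eqref{eq:dictionary} and Proposition \ref{prop:hecke} give
\[
\mathcal{D}_{f,f}(\psi)=\frac3\pi\int_{Y_0(1)}(\cP\psi^\circ)(D'-1)\,d\mu .
\]
Since $\cP$ commutes with the Laplacian, both $\|\cP\psi^\circ\|_2$ and $M^{-1}\|\nabla\cP\psi^\circ\|_2$ are $O(r^{-(1-2\theta)/4+\eps})$. Apply Lemma \ref{lem:combine} to the pair $(\varphi',\varphi')$. \qed

\subsection{Proof of Theorem \ref{thm:main} for \texorpdfstring{$f\neq g$}{distinct f and g}}

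We begin with \eqref{eq:power}. In this subsection all integrals are taken against probability measures, and $\theta=7/64$. Put $u=\psi^\circ\varphi_f\in L^2([G])$. Since $\varphi_f$ and $\varphi_g$ are orthogonal, $\mathcal{D}_{f,g}(\psi)=\langle u,\varphi_g\rangle$.

Let $(n,q)=1$ and $\Theta(h)=\psi^\circ(h\gamma_n)\overline{\psi^\circ(h)}$. This is a bounded, $O(M)$-Lipschitz function on $Y_0(n)$. By Proposition \ref{prop:hecke},
\begin{equation}\label{eq:corr}
\langle\gamma_nu,u\rangle=\int\Theta B_n^{\varphi_f}=\langle\gamma_n\psi^\circ,\psi^\circ\rangle\langle\gamma_n\varphi_f,\varphi_f\rangle+\int(\cP\Theta^\circ)B_n^{\varphi'}.
\end{equation}
The first term on the right is $O(n^{-1/2+\theta}\cdot n^{-1/2+\eps})$.

For the second term, the Cauchy--Schwarz inequality gives $2|B_n^{\varphi'}(h)|\leq D'(h)+D'(h\gamma_n)$. The two summands are the pullbacks of $D'$ under the two degeneracy maps $Y_0(n)\to Y_0(1)$. Average $|\cP\Theta^\circ|$ over the fibres of either map. The result and its gradient have $L^2$-norm $O(Mr^{-25/128+\eps})$, because neither absolute values nor averaging increases these norms. Lemma \ref{lem:combine}, applied to $(\varphi',\varphi')$, shows that the second term in \eqref{eq:corr} is $O(\mathcal{R})$, where
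\[
\mathcal{R}=M\Lambda^\eps r^{-25/128}.
\]
Decomposing $T_n$ into double cosets, we obtain
\begin{equation}\label{eq:Tn}
\langle T_nu,u\rangle=\frac{1}{\sqrt n}\sum_{d^2\mid n}[\Gamma_0(1):\Gamma_0(n/d^2)]\,\langle\gamma_{n/d^2}u,u\rangle\ll n^\eps\big(n^{-1/2+\theta}+n^{1/2}\mathcal{R}\big).
\end{equation}

Let $L=C\ell^2r^{1/15}$, with $C$ a large absolute constant. Let $\mathcal{A}$ be the set of primes in $[L,2L]$ that do not divide $q$. Then $|\mathcal{A}|\gg L/\log L$. The self-adjoint operator $\sum_{p\in\mathcal{A}}(\lambda_g(p)T_p-T_{p^2})$ acts on $\varphi_g$ by the scalar $|\mathcal{A}|$. By the Hecke relations and \eqref{eq:Tn},
\[
|\mathcal{A}|^2|\langle u,\varphi_g\rangle|^2\leq2\Big\|\sum_{p\in\mathcal{A}}\lambda_g(p)T_pu\Big\|^2+2\Big\|\sum_{p\in\mathcal{A}}T_{p^2}u\Big\|^2\ll L^\eps\big(L^{1+2\theta}+L^4\mathcal{R}\big).
\]
Both $\frac{25}{32\cdot15}$ and $\frac{25}{128}-\frac2{15}$ exceed $\frac1{20}$. Hence
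\[
|\mathcal{D}_{f,g}(\psi)|^2\ll L^\eps\big(L^{-25/32}+L^2\mathcal{R}\big)\ll M\ell^5r^{-1/20},
\]
and \eqref{eq:power} follows.

Finally, fix $\eps$ as in the theorem and put $\eps'=\eps/600$. By \eqref{eq:dictionary} and Lemma \ref{lem:combine},
\[
\mathcal{D}_{f,g}(\psi)\ll M^{3/4+\eps'}(r\ell)^{\eps'}\ell^{-1/16}.
\]
Raise this bound to the power $1-\eps/5$, raise \eqref{eq:power} to the power $\eps/5$, and multiply. The exponent of $r$ is at most $\eps'-\eps/200=-\eps/300$, and that of $\ell$ is at most $-\frac1{16}+\eps$. \qed

\section{Proofs of the key propositions}\label{sec:proofs}

\subsection{Soundararajan's approach}

\begin{proof}[Proof of Proposition \ref{prop:S}]
The product formula for the gamma function gives
\begin{equation}\label{eq:gamma}
\frac{|\Gamma(k-\frac12+it)|^2}{\Gamma(k)^2}\ll\frac{1}{k(1+t^2/k^2)}\ll\frac1{k+|t|}.
\end{equation}
By Lemma \ref{lem:convex}, $\prod_{p\mid q}|J_p^*(\frac12+it)|^2\ll r^\eps Q^{-1/2}$. Insert these two bounds into \eqref{eq:RS}, together with Lemmas \ref{lem:adjoint} and \ref{lem:weak} and the bound $\zeta(1+2it)^{-1}\ll(1+|t|)^\eps$. We get
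\[
|Z(\tfrac12+it)|^2\ll\Lambda^\eps(1+|t|)^{1+\eps}\ell^{-2\alpha^2}.
\]
This gives the bound for $\mathcal{E}_T$.

For a cusp form $\phi$, we use Ichino's formula \cite{I} with Watson's archimedean computation \cite{Wa}; see also \cite[\S3]{NPS}. It gives
\[
|\langle D,\phi\rangle_1|^2\ll\frac{|\Gamma(k-\frac12+it_\phi)|^2}{\Gamma(k)^2}\cdot\frac{|L^{(q)}(\frac12,f\times g\times\phi)|}{L^{(q)}(1,\ad f)L^{(q)}(1,\ad g)L^{(q)}(1,\ad\phi)}\prod_{p\mid q}|I_p| .
\]
Here $I_p$ is the integral over $G(\Q_p)$ of the product of the normalized matrix coefficients of the components of $\varphi_1$, $\overline{\varphi_2}$ and $\phi$ at $p$. Let $I(s)$ be the local representation of $\phi$ at $p$, so that $|\Real(s)-\frac12|\leq\theta$. Then
\[
I_p=\zeta_p(1)\,J_p(s)\,\overline{J_p(1-\overline{s})}.
\]
For $\Real(s)=\frac12$, this is \cite[Lemma 3.4.2]{MV}, which holds for arbitrary vectors. Both sides are holomorphic for $0<\Real(s)<1$, so the identity extends to that strip, as in \cite[\S2]{NPS}.

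The Euler factor of the triple product at the central point is $L_p(s)L_p(1-s)$. Also $L_p(1,\ad\phi)=\zeta_p(1)\zeta_p(2s)\zeta_p(2-2s)$. Therefore
\[
|I_p|=\zeta_p(1)^2\,\frac{|L_p(\frac12,f\times g\times\phi)|}{L_p(1,\ad\phi)}\,|J_p^*(s)J_p^*(1-\overline{s})| .
\]
By Lemma \ref{lem:convex}, the product of the last factor over $p\mid q$ is $O(r^\eps Q^{-1/2})$. We have $L(1,\ad\phi)\gg t_\phi^{-\eps}$ by \cite{HL}. Using \eqref{eq:gamma} and Lemmas \ref{lem:adjoint} and \ref{lem:weak}, we conclude that
\[
|\langle D,\phi\rangle_1|^2\ll(\Lambda t_\phi)^\eps\frac{|L(\frac12,f\times g\times\phi)|}{(k+t_\phi)\sqrt{Q}\,R_fR_g}\ll\Lambda^\eps t_\phi^{1+\eps}\ell^{1-2\alpha^2}.
\]
The bound for $\|\nu_T\|_2$ follows from \eqref{eq:parseval} and Weyl's law.
\end{proof}

\subsection{Holowinsky's approach}

\begin{lem}\label{lem:fourier}
For $m\neq0$, $y>0$ and $Y\geq1$, we have
\[
D_m(y)\ll\big(|m|(y+y^{-1})\Lambda\big)^\eps(1+y)\cH,\qquad\int_Y^{2Y}|D_0(y)|\frac{dy}{y}\ll(Y\Lambda)^\eps .
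\]
\end{lem}

\begin{proof}
For the first bound, we may assume that $m>0$, by exchanging $\varphi_1$ and $\varphi_2$. Fix $w$ in \eqref{eq:Dm}, and put
\[
U=(1+m)(y+y^{-1})q_2,\qquad H=\sqrt{k}\,w/y,\qquad h=mw .
\]
Bound the product of the two values of $V$ by the sum of their squares. By \eqref{eq:V}, the weight attached to $\beta_f(n+h)\beta_g(n)$, including the factor $y/w$, is
\begin{equation}\label{eq:weight}
\ll\frac1H\sum_{n'\in\{n,\,n+h\}}\Big(1+\frac{|4\pi n'-\sqrt{k}H|}{H}\Big)^{-3}.
\end{equation}

Suppose that $U>(kq)^{1/10}$. By the divisor bound, the weighted sum is $O(U^\eps(1+H^{-1}))$, and $H^{-1}\leq y$. Every fixed power of $\ell$ is $O(U^\eps)$, so Lemma \ref{lem:adjoint} gives the claim.

Suppose that $U\leq(kq)^{1/10}$. Then $(kq)^{2/5}\leq H\leq(kq)^2$ and $h\leq(kq)^2$. The terms with $n>(kq)^5$ contribute $O(1/kq)$ to the weighted sum. Split the other terms into intervals of length $H$ and apply Lemma \ref{lem:sieve}. The weighted sum is then
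\[
\ll\ell^{-2+\eps}\exp\Big(\sum_{p\leq kq}\frac{|\lambda_f(p)|+|\lambda_g(p)|}{p}\Big)\ll\ell^{-2+2\alpha+\eps},
\]
by the Cauchy--Schwarz inequality and \eqref{eq:alpha}. Multiplying by $(R_fR_g)^{-1/2}\ll\Lambda^\eps\ell^{1-\alpha^2}$ gives $O(\Lambda^\eps\cH)$.

For the second bound, the Cauchy--Schwarz inequality lets us assume that $\varphi_1=\varphi_2\in\pi_f$. If $3Yq_2\leq(kq)^{1/10}$, we argue as above with $m=0$ and use the second part of Lemma \ref{lem:sieve}. For $Y\leq y\leq2Y$, this and Lemma \ref{lem:adjoint} give
\[
D_0(y)\ll\frac{\Lambda^\eps}{\ell R_f}\prod_{p\leq kq}\Big(1+\frac{\lambda_f(p)^2}{p}\Big)\ll\Lambda^\eps .
\]
Otherwise $kq\ll(Yr^2)^{10}$, and it suffices to combine the divisor bound with
\[
\int_Y^{2Y}\frac yw\sum_nn^\eps V\Big(\frac{ny}{w}\Big)^2\frac{dy}{y}=\int_0^\infty V(u)^2\sum_{\frac{uw}{2Y}\leq n\leq\frac{uw}{Y}}n^{\eps-1}\,du\ll(kq)^\eps.\qedhere
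\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
For $m\neq0$ we have $\nu_m=D_m$. The sum of $|m|^\eps(1+|m|y/T)^{-4}$ over $m\neq0$ is $O((T/y)^{1+\eps})$ for $y\leq T$, and $O((T/y)^4)$ for $y>T$. Hence \eqref{eq:smooth} and Lemma \ref{lem:fourier} give, for $Y\geq2$,
\begin{equation}\label{eq:nonzero}
\sum_{m\neq0}\int_{1/Y}^\infty|\nu_{T,m}(y)|^2\frac{dy}{y^2}\ll(TY\Lambda)^\eps\,TY^2\cH^2 .
\end{equation}
The strip $|x|\leq\frac12$, $y\geq\frac12$ contains the standard fundamental domain $\mathcal{F}$. So \eqref{eq:nonzero} with $Y=2$, together with \eqref{eq:constant}, proves the first bound.

For the second bound we use a variant of Holowinsky's device \cite{Hol} of unfolding to a low height. Let $Y\geq16$. By \eqref{eq:smooth} and Lemma \ref{lem:fourier}, on an interval $[Y',2Y']$ with $Y'\geq4$ the function $|\nu_{T,0}|$ has mean value $O((Y'\Lambda)^\eps)$ and maximum $O(T(Y'\Lambda)^\eps)$. Summing over dyadic $Y'$, and using \eqref{eq:nonzero} for the other coefficients, we get
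\begin{equation}\label{eq:tail}
\int_{\mathcal{F},\,y>Y/4}|\nu_T|^2d\mu\ll(TY\Lambda)^\eps\,T\big(Y^{-1}+\cH^2\big).
\end{equation}

Now let $z\in\mathcal{F}$ with $y\leq Y/4$, and let $d\in\Z$. The point $-1/(z+d)$ has height at least $1/Y$ whenever $(x+d)^2\leq y(Y-y)$. Since $y(Y-y)\geq Y/2$, there are at least $\sqrt{Y}$ such $d$. They correspond to distinct cosets in $\Gamma_\infty\backslash\Gamma_0(1)$. Unfolding, and then applying \eqref{eq:constant} and \eqref{eq:nonzero}, we find that
\[
\sqrt{Y}\int_{\mathcal{F},\,y\leq Y/4}|\nu_T|^2d\mu\leq\int_{1/Y}^\infty\int_0^1|\nu_T|^2d\mu\leq2\|\nu_T\|_2^2+O\big((TY\Lambda)^\eps TY^2\cH^2\big).
\]
Divide by $\sqrt{Y}\geq4$ and add \eqref{eq:tail}. The term $2Y^{-1/2}\|\nu_T\|_2^2$ can be absorbed into the left side, leaving
\[
\|\nu_T\|_2^2\ll(TY\Lambda)^\eps\,T\big(Y^{-1}+Y^{3/2}\cH^2\big).
\]
The choice $Y=16\cH^{-4/5}\leq16\ell$ completes the proof.
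\end{proof}

\subsection{The powerful part of the level}

\begin{proof}[Proof of Proposition \ref{prop:hecke}]
For each $p\mid q_2$, Lemma \ref{lem:descent} provides a vector $v_p'$ and a polynomial $P_p$. Let $\varphi'$ be obtained from $\varphi_f$ by replacing the newvector with $v_p'$ at each such $p$. It is admissible. Put $\cP=\prod_{p\mid q_2}P_p(T_p)$.

The functions of mean zero in $L^2(Y_0(n))$ have a spectral expansion in cusp forms and unitary Eisenstein series $\phi$, which we may take to be pure tensors. At each $p\mid q_2$, such a $\phi$ is the spherical vector in some $I(s_p)$ with $|\Real(s_p)-\frac12|\leq\theta$. By Lemma \ref{lem:descent}, the eigenvalue of $\cP$ on $\phi$ is
\[
\cP(\phi)=\prod_{p\mid q_2}P_p(\lambda(s_p))\ll r^{-(1-2\theta)/4+\eps}.
\]
This proves the bound for the norm.

Since $\phi$ is fixed by $K_p$ for $p\mid q$, we have
\[
\int_{[G]}B_n^{\varphi}\,\phi=\int_{[G]}(\gamma_n\varphi)\,\overline{\varphi}\,\phi .
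\]
Fix $p\mid q_2$, and fix the components of the three forms on the right away from $p$. The integral is then a $G(\Q_p)$-invariant form in their components at $p$. Applying Lemma \ref{lem:descent} one prime at a time gives
\[
\int_{[G]}B_n^{\varphi_f}\phi=\cP(\phi)\int_{[G]}B_n^{\varphi'}\phi .
\]
Thus $(B_n^{\varphi_f})^\circ$ and $\cP(B_n^{\varphi'})^\circ$ have the same spectral coefficients, so they are equal.
\end{proof}

\end{document}
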